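# Serre's Conjecture II for perfect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a possibly imperfect field of dimension $\le 2$ in the sense of Kato. We extend Serre's Conjecture II from semisimple $k$-groups to all perfect, simply connected, smooth affine $k$-groups. We prove the extension for groups without factors of type $E_6$, $E_7$, $E_8$, or trialitarian $D_4$, and in general we reduce it to the semisimple groups of these four types. In particular, it holds without restriction over function fields of surfaces over algebraically closed fields. We control the wound unipotent radical by Steinberg symbols, and we prove that all Galois twists of Tits' groups of mixed type have trivial $H^1$.

## 1. Conjecture II beyond semisimple groups

### 1.1. The main result

Serre's Conjecture II [Ser62] asserts that a semisimple, simply connected group has no nontrivial torsors over a perfect field of cohomological dimension $\le 2$. In [Ser95, §5.5], Serre extended it to imperfect fields by means of Kato's notion of dimension [Kat82]. A field $k$ has *dimension $\le 2$* if $\mathrm{cd}_\ell(k)\le 2$ for all primes $\ell\ne\mathrm{char}(k)$ and, in characteristic $p>0$,
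$$[k:k^p]\le p^2\qquad\text{and}\qquad H^3_p(k')=0\ \text{ for every finite extension } k'/k.$$

A connected, smooth, affine $k$-group $G$ is *perfect* if it is its own derived group. As in [BČS25, §2.5.2], it is *simply connected* if $\overline G:=G_{\bar k}/\mathscr R_u(G_{\bar k})$ is semisimple and simply connected. Over a perfect field, "semisimple" may be replaced by "perfect" in Conjecture II at no cost, because the unipotent radical is split. Over an imperfect field this is a separate problem. The unipotent radical may be wound, and wound groups often have infinitely many torsors. The pseudo-reductive quotient need not be a restriction of scalars of a semisimple group. We show that neither phenomenon creates new torsors.

**Theorem 1.1.1.** *Let $k$ be a field of dimension $\le 2$ and let $G$ be a perfect, simply connected $k$-group. There is a bijection*
$$H^1(k,G)\cong\prod_{i=1}^r H^1(k_i,H_i),$$
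*where the $k_i/k$ are finite extensions and each $H_i$ is an absolutely almost simple, simply connected $k_i$-group of type $E_6$, $E_7$, $E_8$, or trialitarian $D_4$ that is a form of a simple factor of $\overline G$. In particular, Conjecture II for semisimple groups implies Conjecture II for perfect groups.*

**Corollary 1.1.2.** *For $k$ and $G$ as above, $H^1(k,G)=\{*\}$ in each of the following cases:*

*(a) $\overline G$ has no factor of type $E_6$, $E_7$, $E_8$, or trialitarian $D_4$;*

*(b) $k$ is the function field of a surface over an algebraically closed field;*

*(c) $k$ is a global function field or a nonarchimedean local field.*

The semisimple case of (b) is due to de Jong–He–Starr [dJHS11], together with the earlier results on types other than $E_8$ presented in [Gil19]. That of (c) is due to Harder [Har75] and Bruhat–Tits [BT87].

**1.1.3. Known cases.** The closest earlier results are the following.

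- Over a field of dimension $\le 2$, an absolutely almost simple, simply connected group has trivial $H^1$ if it is of type $A_n$, $B_n$, $C_n$, nontrialitarian $D_n$, $F_4$, or $G_2$. This combines [Sus85], [BP95], [Gil00], and [BFT07]; see [Gil19] for an account in all characteristics. We use this result throughout.
- Nguyen [Ngu26] formulated Conjecture II for pseudo-semisimple groups when $[k:k^p]\le p$ and reduced it to the semisimple case. For $p\ge5$, his reduction does not need the bound on $[k:k^p]$.
- Lourdeaux–Zidani [LZ26] proved the analogue of Conjecture I for unirational groups when $[k:k^p]\le p$.

Thus Theorem 1.1.1 is new in every positive characteristic for groups with a wound radical, and in characteristics $2$ and $3$ already for pseudo-semisimple groups. We do not settle the four remaining semisimple types. We also do not treat Gille's stronger form of the conjecture, in which $[k:k^p]$ is unrestricted.

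### 1.2. The unipotent radical

Let $k_s$ be the separable closure of $k$ in $\bar k$ and set $\Gamma:=\mathrm{Gal}(k_s/k)$. We study the kernel and the image of the $\Gamma$-equivariant map
$$\rho\colon G(k_s)\to\overline G(\bar k).$$
Its kernel is $Z(k_s)$ for a smooth unipotent $k$-group $Z$ whose identity component is the unipotent $k$-radical of $G$.

**Theorem 1.2.1** (Lemma 3.1.1, Theorem 3.2.2). *If $Z^0$ is wound, then $Z$ is central in $G$ and $H^1(k,Z)=0$.*

The point is that $Z$ is governed by the Steinberg symbols with values in it. By the Bloch–Gabber–Kato theorem, these factor through unipotent groups whose $H^1$ is $H^3_p$.

### 1.3. Groups of mixed type

The image of $\rho$ is a product of groups of mixed type in the sense of Tits [Tit74, §10.3], with a twisted Galois action. When $[k:k^p]\le p$, each factor is the group of separable points of a semisimple group. When $[k:k^p]=p^2$, there are two further families, and we prove that they have trivial $H^1$ (Theorem 4.1.3). Working with points lets us treat nonreduced root systems together with reduced ones, without appeal to the classification of [CP16].

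### 1.4. Notation and conventions

Until §4.4, the field $k$ has characteristic $p>0$ and dimension $\le2$, and $q$ denotes a power of $p$. We recall that $\mathrm{cd}_p(\Gamma)\le1$ and that $k_s$-points are dense in geometrically reduced $k_s$-schemes of finite type.

A subfield $F\subset\bar k$ is *admissible* if $k_s^q\subset F\subset k_s^{1/q}$ for some $q$. It is then separably closed and $[F:F^p]=[k:k^p]$. If $F$ is $\Gamma$-stable, we set $F_0:=F^\Gamma$. This field has absolute Galois group $\Gamma$. It has dimension $\le 2$, because $F_0^{1/q}$ is a finite extension of $k$ for large $q$.

We let $\nu(F)\subset\Omega^2_F$ be the group of forms fixed by the Cartier operator, so that $H^3_p(F_0)=H^1(\Gamma,\nu(F))$. By [BK86, Theorem 2.1],
$$d\log\colon K_2(F)/p\xrightarrow{\ \sim\ }\nu(F).\tag{1.4.1}$$
Suppose that $\xi,\eta$ is a $p$-basis of $F_0$. Write $f\in F$ as $\sum_{0\le i,j<p}f_{ij}\xi^i\eta^j$ with $f_{ij}\in F^p$, and set $\wp(f):=f_{00}-f^p$. Then $f\mapsto f\,d\log\xi\wedge d\log\eta$ identifies the kernel of the surjection $\wp\colon F\to F^p$ with $\nu(F)$. Thus $H^3_p(F_0)=0$ says that
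$$\wp(F_0)=F_0^p.\tag{1.4.2}$$

## 2. Unipotent groups generated by Steinberg symbols

### 2.1. Algebraic maps

The parametrizations of root groups that we need become morphisms only after composition with a power of Frobenius.

**Definition 2.1.1.** Let $F$ be admissible and let $X$ be a $k_s$-scheme. A map $f\colon F\to X(k_s)$ is *algebraic* if, for large $q$, the map $x\mapsto f(x^q)$ on $F^{1/q}$ is induced by a $k_s$-morphism $\mathrm{Res}_{F^{1/q}/k_s}(\mathbb G_a)\to X$. We define algebraic maps on $(F^\times)^n$ in the same way, using $\mathbb G_m^n$.

**Lemma 2.1.2.** *Let $\varphi\colon U\to U'$ be a homomorphism of affine $k_s$-groups of finite type that is injective on $k_s$-points. A map $f\colon F\to U(k_s)$ is algebraic whenever $\varphi\circ f$ is.*

*Proof.* We use Kato's relative perfection [Kat86, §1]. For an affine $k_s$-scheme $X$ of finite type, let $X_m$ be its restriction of scalars along the $m$-th power of the Frobenius of $k_s$. The relative Frobenius gives maps $X_{m+1}\to X_m$ that are bijective on $k_s$-points. The limit $X^{\mathrm{RP}}$ is relatively perfect, hence geometrically reduced, and its formation commutes with fiber products. For $S=\mathrm{Res}_{F^{1/q}/k_s}(\mathbb G_a)$, passing to $S_m$ amounts to replacing $q$ by $qp^m$.

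Set $N:=\mathrm{Ker}(\varphi)$. The schematic image of $N^{\mathrm{RP}}$ in each $N_m$ is geometrically reduced and has a single $k_s$-point, so $N^{\mathrm{RP}}=1$. Thus $\varphi^{\mathrm{RP}}$ is a closed immersion [Wat79, §15.3]. Let $S\to U'$ induce $\varphi\circ f$. The $k_s$-points of $S^{\mathrm{RP}}$ are schematically dense and map into $U^{\mathrm{RP}}$, so $S^{\mathrm{RP}}\to U'^{\mathrm{RP}}$ factors through $U^{\mathrm{RP}}$. The resulting map $S^{\mathrm{RP}}\to U$ factors through some $S_m$. ∎

### 2.2. A vanishing criterion

The following lemma abstracts the argument of [LZ26, Proposition 3.1].

**Lemma 2.2.1.** *Let $U$ be a smooth, commutative, unipotent $k$-group. Let $f_i\colon A_i\to U$ be homomorphisms from connected, smooth, commutative, unipotent groups, each defined over a finite subextension of $k_s/k$, whose images generate a dense subgroup of $U_{k_s}$. Then, for some finite set $J$ of indices and some finite subextension $k'/k$, corestriction gives a surjection*
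$$\textstyle\bigoplus_{i\in J}H^1(k',A_i)\twoheadrightarrow H^1(k,U).$$

*Proof.* A finite sum of images of largest dimension is all of $U_{k_s}$. Let $k'$ be a field of definition for the corresponding $f_i$. The trace gives a faithfully flat map $\mathrm{Res}_{k'/k}(\prod_J A_i)\to U$. Its kernel is commutative and unipotent, so its fppf $H^2$ vanishes [TV13, Lemma 3.3]. Shapiro's lemma concludes. ∎

A *Steinberg symbol* on $F$ is a bimultiplicative map $c$ from $F^\times\times F^\times$ to an abelian group that kills the pairs $(x,1-x)$.

**Proposition 2.2.2.** *Let $U$ be a smooth, commutative, unipotent $k$-group. If the values of the algebraic Steinberg symbols $F^\times\times F^\times\to U(k_s)$, for varying admissible $F$, generate a dense subgroup, then $H^1(k,U)=0$.*

*Proof.* Each $p^iU/p^{i+1}U$ is a quotient of $U$ and inherits the hypothesis, so we may assume that $pU=0$. If $[k:k^p]\le p$, then $U=0$ by (1.4.1). We therefore assume that $[k:k^p]=p^2$.

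Let $c$ be one of the symbols. After replacing $F$ by $F^{1/q}$ and $c$ by $c(x^q,y^q)$, we may assume that $k_s\subset F^p$ and that $c$ is a morphism $R\times R\to U_{k_s}$, where $R:=\mathrm{Res}_{F/k_s}(\mathbb G_m)$. By (1.4.1), $c$ factors through an additive map $\gamma\colon\nu(F)\to U(k_s)$. Choose a $p$-basis $\xi,\eta$ of $F$ and set
$$\mathscr V:=\mathrm{Ker}\big(\wp\colon\mathrm{Res}_{F/k_s}(\mathbb G_a)\to\mathrm{Res}_{F^p/k_s}(\mathbb G_a)\big).$$
This is a restriction of scalars of the basic permawound group of Rosengarten [Ros25]. It is smooth, with Lie algebra $\{f_{00}=0\}$, and $\mathscr V(k_s)=\nu(F)$. It is connected because the image of the morphism $d\log\wedge d\log\colon R\times R\to\mathscr V$ generates it.

We claim that $\gamma$ is a morphism. Consider the homomorphism
$$\Sigma\colon R\times R\to\mathscr V,\qquad(x,y)\mapsto d\log x\wedge d\log\eta+d\log\xi\wedge d\log y.$$
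Its differential $(x,y)\mapsto\xi\,\partial x/\partial\xi+\eta\,\partial y/\partial\eta$ surjects onto $\{f_{00}=0\}$. Thus $\Sigma$ is surjective with smooth kernel. The homomorphism $(x,y)\mapsto c(x,\eta)+c(\xi,y)$ agrees with $\gamma\circ\Sigma$ on $k_s$-points. It therefore kills this kernel and descends to $\mathscr V$, which proves the claim.

For every large finite subextension $k'/k$, the field $F$ descends to a purely inseparable extension $F'/k'$ that contains $\xi$ and $\eta$. Then $\mathscr V$ descends to $k'$ and $H^1(k',\mathscr V)=H^3_p(F')=0$. It remains to apply Lemma 2.2.1 to the maps $\gamma$. ∎

## 3. The kernel and the image of $\rho$

In this section, $G$ is a perfect, simply connected $k$-group, $\mathcal G$ is the image of $\rho$, and $Z$ is the Zariski closure of $\mathrm{Ker}(\rho)$. This $Z$ is a smooth normal $k$-subgroup with $Z_{\bar k}\subset\mathscr R_u(G_{\bar k})$. Hence $Z(k_s)=\mathrm{Ker}(\rho)$ and $Z^0$ is the unipotent $k$-radical of $G$.

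### 3.1. Root groups

**Lemma 3.1.1.** *If $Z^0$ is wound, then $Z$ is central in $G$.*

*Proof.* A torus $S\subset G_{k_s}$ centralizes $Z^0$ by [CGP15, Proposition B.4.4], and it acts trivially on $Z/Z^0$. For $z\in Z(k_s)$, the map $s\mapsto[s,z]$ is then a homomorphism from $S$ to a unipotent group, so it is trivial. The perfect group $G$ is generated by tori [CGP15, Proposition A.2.11]. ∎

For the rest of §3, *we assume only that $Z$ is central*. This condition passes to quotients of $G$ by connected, smooth subgroups of $Z$.

**3.1.2. Review.** Fix a maximal $k$-torus $T\subset G$ with centralizer $C$. Let $\Phi$ be the root system of $\overline G$ and let $\Delta$ be a basis of $\Phi$. For $a\in\Phi$, let $U_a\subset G_{k_s}$ be the root group of the ray through $a$; its weights are $a$ and possibly $a/2$. Since $Z\subset C$, it maps isomorphically onto its counterpart in the pseudo-reductive group $G/Z^0$. We use three facts from [CGP15].

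1. The subgroups $U_\pm$ generated by the $U_a$ with $\pm a>0$ are directly spanned by these $U_a$ in any order, and $U_-\times C\times U_+\to G_{k_s}$ is an open immersion (Proposition 2.1.8, Theorem 3.3.11).
2. For $1\ne u\in U_a(k_s)$, some element of $U_{-a}(k_s)\,u\,U_{-a}(k_s)$ normalizes $T$ (Proposition 3.4.2).
3. The group $(G/Z^0)_{k_s}$ has a Levi subgroup $L$ containing $T$, so that $L_{\bar k}\cong\overline G$ (Theorem 3.4.6).

The map $\rho$ is induced by the comparison homomorphism $G_{k_s}\to\mathrm{Res}_{K'/k_s}(L_{K'})$ for some finite extension $K'/k_s$. Fix a Chevalley system $(x_a)_{a\in\Phi}$ of $L$. Then $\rho$ maps $U_a(k_s)$ isomorphically onto $x_a(\Lambda_a)$ for an additive group $\Lambda_a$ with $k_s\subset\Lambda_a\subset K'$. Let $u_a(t)\in U_a(k_s)$ be the lift of $x_a(t)$, and let $F_a$ be the field generated by $\Lambda_a$.

By fact 2 and a computation in $\mathrm{SL}_2$, if $0\ne t\in\Lambda_a$, then $t^{-1}\in\Lambda_{-a}$. We set
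$$n_a(t):=u_a(t)u_{-a}(-t^{-1})u_a(t),\qquad h_a(t):=n_a(t)n_a(1)^{-1}.$$
The element $n_a(t)$ agrees modulo $Z$ with the one in fact 2, so it normalizes $T$. Moreover, $n_a(t)^{-1}=n_a(-t)$, and $h_a(t)\in C(k_s)$ lifts $a^\vee(t)$. If $n\in G(k_s)$ normalizes $T$ and $\rho(n)$ conjugates $x_b(t)$ to $x_{b'}(\lambda t)$, then the injectivity of $\rho$ on root groups gives
$$n\,u_b(t)\,n^{-1}=u_{b'}(\lambda t),\qquad n\,n_b(t)\,n^{-1}=n_{b'}(\lambda t).\tag{3.1.2.1}$$
In particular, $\Lambda_a$ depends only on the Weyl orbit of $a$, and
$$t^{\langle b,a^\vee\rangle}\Lambda_b=\Lambda_b\qquad\text{for }0\ne t\in\Lambda_a.\tag{3.1.2.2}$$

The next lemma is the small part of the classification in [CGP15] and [CP16] that we need. For an irreducible component of $\Phi$, we write $\Lambda_>$ and $\Lambda_<$ for the groups attached to the long and the short roots. We call the component *special* if its Dynkin diagram has an edge of multiplicity $p$.

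**Lemma 3.1.3.** *Each irreducible component of $\Phi$ falls under one of the following cases, for some admissible field $K$.*

*(a) All the $\Lambda_a$ are equal to $K$.*

*(b) It is special and $(\Lambda_>,\Lambda_<)=(K^p,K)$.*

*(c) It is special and $(\Lambda_>,\Lambda_<)=(F,K)$ for a field $F$ with $[K:F]=[F:K^p]=p$.*

*(d) $p=2$, the type is $C_n$ with $n\ge1$, and $(\Lambda_>,\Lambda_<)=(\Lambda,K)$.*

*(e) $p=2$, the type is $B_n$ with $n\ge2$, and $(\Lambda_>,\Lambda_<)=(K^2,\Lambda)$.*

*In (d) and (e), $\Lambda\subset K$ is a $3$-dimensional $K^2$-subspace containing $1$. In all cases, every element of $F_a$ is a ratio of elements of $\Lambda_a$.*

*Proof.* By (3.1.2.2), each $\Lambda_b$ is stable under the squares of $k_s$, and hence under $t^q$ for $t\in K'$ and large $q$. Thus (3.1.2.2) makes $\Lambda_b$ an $F_a$-vector space if $p\nmid\langle b,a^\vee\rangle$, and an $F_a^p$-vector space if $\langle b,a^\vee\rangle=\pm p$.

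It follows that $\Lambda_a=F_a$, unless $p=2$ and $a$ is long in type $C_n$ (including $A_1$) or short in type $B_n$. It also follows that (a) holds unless the component is special, or is of type $A_1$ with $p=2$. In the latter case, $\Lambda_a$ is an $F_a^2$-subspace of $F_a$ containing $1$. Since $[F_a:F_a^2]\le4$, it is a field or has dimension $3$.

In the special case, let $F$ and $K$ be generated by $\Lambda_>$ and $\Lambda_<$, respectively. Then
$$K^p\subset\Lambda_>\subset F\subset\Lambda_<\subset K,$$
where $\Lambda_>$ is a $K^p$-vector space and $\Lambda_<$ is an $F$-vector space. The bound $[K:K^p]\le p^2$ leaves only the listed possibilities. Finally, $\Lambda\cap t\Lambda\ne0$ for every $t\in K^\times$ by counting dimensions. ∎

Let $\mathcal H_a$ be the group generated by the $h_a(t)$, and let $\mathcal H$ be generated by the $\mathcal H_a$ with $a\in\Delta$.

**Lemma 3.1.4.** *The group $\mathcal H$ is $\Gamma$-stable and Zariski dense in $C$, and $C(k_s)=\mathcal H\cdot Z(k_s)$. The group $\mathcal G$ is generated by the $x_a(\Lambda_a)$.*

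*Proof.* Let $\mathcal E\subset G(k_s)$ be generated by all the $U_a(k_s)$, and let $\mathcal N$ be generated by the $n_a(t)$ with $a\in\Delta$. We first show that $\mathcal E\cap C(k_s)=\mathcal H$, by the usual argument for Chevalley groups [Ste68].

By (3.1.2.1), the subgroup $\mathcal H$ is normal in $\mathcal N$, and the $n_a(1)$ satisfy the Coxeter relations modulo $\mathcal H$. Hence $\mathcal N\cap C(k_s)=\mathcal H$. Next, $U_+(k_s)\,\mathcal N\,U_+(k_s)$ is stable under left multiplication by $n_a(t)$ for $a\in\Delta$. Indeed, by fact 1, it suffices to consider $n_a(t)u_a(x)n$ with $n\in\mathcal N$ and $x\ne0$. If $n^{-1}$ keeps $a$ positive, we move $u_a(x)$ to the right of $n$. Otherwise, we substitute $u_a(x)=u_{-a}(x^{-1})n_a(x)u_{-a}(x^{-1})$ and move the outer factors outwards. Thus $\mathcal E=U_+(k_s)\,\mathcal N\,U_+(k_s)$, and the Bruhat decomposition of $\overline G$ gives $\mathcal E\cap C(k_s)=\mathcal H$. In particular, $\mathcal H$ is $\Gamma$-stable.

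By fact 1, the closure of $\mathcal E$ is normal, and the quotient by it is a quotient of the nilpotent group $C$. Since $G$ is perfect, $\mathcal E$ is dense. It meets the open cell in $U_-(k_s)\,\mathcal H\,U_+(k_s)$, so $\mathcal H$ is dense in $C$.

By Lemma 3.1.3, $\rho(\mathcal H)=\prod_{a\in\Delta}a^\vee(F_a^\times)$. Since $L$ is simply connected, this is the group of $k_s$-points of the closed subgroup $\prod_a\mathrm{Res}_{F_a/k_s}(\mathbb G_m)$ of $\mathrm{Res}_{K'/k_s}(T_{K'})$. By density, $\rho(C(k_s))=\rho(\mathcal H)$. The remaining claims follow because the points of the open cell generate $G(k_s)$. ∎

### 3.2. The kernel has no cohomology

We begin in rank $1$, where the cocycle of the extension need not a priori be bimultiplicative. For a general rigidity theorem related to the last step of the proof, see [Ros24].

**Lemma 3.2.1.** *Suppose that every algebraic Steinberg symbol with values in $Z(k_s)$ is trivial. Let $F$ be admissible and let $x\ne0$ satisfy $xF\subset\Lambda_a$. Then $h(t):=n_a(xt)n_a(x)^{-1}$ is an algebraic homomorphism $F^\times\to C(k_s)$.*

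*Proof.* Lemma 2.1.2, applied to $U_{\pm a}\to\mathrm{Res}_{K'/k_s}(\mathbb G_a)$, shows that $t\mapsto u_{\pm a}(x^{\pm1}t)$ is algebraic. Hence so are $h$ and
$$c(s,t):=h(s)h(t)h(st)^{-1}\in Z(k_s).$$
By (3.1.2.1), the elements $u_{\pm a}(x^{\pm1}t)$ satisfy Steinberg's relations in rank $1$. By [Ste68, §7, Theorem 12] or [Mat69, §5], we therefore have
$$c(s,t)=c(s,(1-s)t)\qquad\text{for }s\ne1.\tag{3.2.1.1}$$
Moreover, (3.1.2.1) gives $h(t)h(s)h(t)^{-1}=h(st^2)h(t^2)^{-1}$, so $[h(s),h(t)]=c(s,t^2)$. This commutator is bimultiplicative and algebraic, and it is a Steinberg symbol by (3.2.1.1). Thus the $h(t)$ commute and $c(s,t^2)=1$. If $p\ne2$, then every element of $F$ is a square and we are done.

Suppose that $p=2$. Then $c$ is symmetric and depends only on the square classes of its arguments. By (3.2.1.1), the function $c(s,-)$ is invariant under the nonzero elements $1+y^2s$. Together with the squares, these generate $F^2(s)^\times$. Consider
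$$\tau(r,s,t):=\frac{c(r,st)}{c(r,s)\,c(r,t)}=\frac{h(rs)\,h(rt)\,h(st)}{h(r)\,h(s)\,h(t)\,h(rst)}.$$
It is symmetric. It is unchanged when one argument is multiplied by an element of $F^2(y)^\times$, where $y$ is another argument. In particular, it is trivial whenever one argument lies in the field generated over $F^2$ by another.

If this does not happen, then $F=F^2(s)\oplus F^2(s)r$ because $[F:F^2]\le4$, so $t=y+y'r$ with $y,y'\in F^2(s)$ and $y'\ne0$. If $y=0$, then $\tau(r,s,t)=\tau(r,s,r)=1$. Otherwise, with $r':=y'r/y$, we have $\tau(r,s,t)=\tau(r',s,1+r')=1$. Thus $c$ is bimultiplicative. It is an algebraic Steinberg symbol, so it is trivial. ∎

**Theorem 3.2.2.** *We have $H^1(k,Z)=0$, and $\rho$ induces a bijection $H^1(k,G)\cong H^1(\Gamma,\mathcal G)$.*

*Proof.* Since $Z$ is central and $H^2(\Gamma,Z(k_s))=0$, the first claim implies the second. Let $Z_1\subset Z$ be the closure of the group generated by the values of all algebraic Steinberg symbols. It is connected, smooth, and defined over $k$, and $H^1(k,Z_1)=0$ by Proposition 2.2.2. By passing to $G/Z_1$ and inducting on $\dim Z$, we may assume that Lemma 3.2.1 applies.

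We claim that $\rho$ is injective on each $\mathcal H_a$. If $\Lambda_a$ is a field, this follows from the lemma with $x=1$. Otherwise, $p=2$, the elements $n(x):=n_a(x)$ are involutions, and $\Lambda_a$ has dimension $3$ over $F_a^2$. For a plane $P\subset\Lambda_a$ and $0\ne x\in P$, the space $x^{-1}P$ is an admissible field. The lemma then gives
$$n(y)n(x)n(y')=n(yy'/x)\qquad\text{for nonzero }x,y,y'\in P.$$
Given nonzero $x_1,\dots,x_4\in\Lambda_a$, choose a plane containing $x_1,x_2$ and a plane containing $x_3,x_4$. They share a nonzero vector $v$. Inserting $n(v)^2$ in the middle of $n(x_1)n(x_2)n(x_3)n(x_4)$ shortens this product to two factors. Thus every element of $\mathcal H_a$ has the form $n(x)n(y)$. Its image $a^\vee(x/y)$ is trivial only if $x=y$, which proves the claim.

By (3.1.2.1), the group $C(k_s)$ normalizes $\mathcal H_a$, so by the claim it centralizes $\mathcal H_a$. Since the simple coroots form a basis of the cocharacter lattice, $\rho$ is then injective on $\mathcal H$. By Lemma 3.1.4, $C$ is commutative and
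$$C(k_s)=\mathcal H\times Z(k_s)\qquad\text{as }\Gamma\text{-modules}.$$

The restriction of $u_a$ to $k_s$ is a morphism, since it parametrizes a root group of $L$. The restriction of $h_a$ to $k_s^\times$ is therefore a cocharacter of $C$, necessarily $a^\vee$. Hence $T(k_s)\subset\mathcal H$ and
$$(C/T)(k_s)=\mathcal H/T(k_s)\times Z(k_s).$$
Each element of $\Lambda_a$ lies in an admissible field contained in $\Lambda_a$. By Lemma 3.2.1, the dense subgroup $\mathcal H/T(k_s)$ is thus generated by the images on $k_s$-points of homomorphisms
$$\mathrm{Res}_{F^{1/q}/k_s}(\mathbb G_m)/\mathbb G_m\to(C/T)_{k_s}$$
between unipotent groups. By Lemma 2.2.1, every class in $H^1(k,C/T)$ comes from $H^1(\Gamma,\mathcal H/T(k_s))$. The complementary summand $H^1(k,Z)$ must vanish. ∎

## 4. Galois cohomology of groups of mixed type

### 4.1. Twisted actions and very special isogenies

**Definition 4.1.1.** Let $L$ be an almost simple, simply connected Chevalley group over $\mathbb F_p$, with split maximal torus $T$ and Chevalley system $(x_a)$. Let the $\Lambda_a$ be as in one of the cases (a)–(e) of Lemma 3.1.3. Suppose that $\Gamma$ acts continuously on $L(\bar k)$ by semilinear automorphisms that preserve $T$ and permute the $x_a(\Lambda_a)$. The $\Gamma$-group $\mathcal G$ generated by the $x_a(\Lambda_a)$ is a *mixed group* of the corresponding kind.

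**4.1.2. Basic properties.** The action has the form
$$\sigma(x_a(t))=x_{\sigma a}(\lambda_{\sigma,a}\,\sigma(t))\qquad\text{with}\qquad\lambda_{\sigma,a}\,\sigma(\Lambda_a)=\Lambda_a.$$
Thus the fields $F_a$ are $\Gamma$-stable and $\lambda_{\sigma,a}\in F_a^\times$. In particular, the action descends $L_K$ to a semisimple $K_0$-group $H$. For kind (a), we have $\mathcal G=H(K)$, so $H^1(\Gamma,\mathcal G)=H^1(K_0,H)$. We write $\sigma_0$ for the untwisted action of $\sigma$ on coordinates.

The group $\mathcal G$ contains each $a^\vee(F_a^\times)$ and is Zariski dense in $L$. By translation, density implies the following.

$(*)$ *A subgroup $\mathcal G'\supset\mathcal G$ of $L(\bar k)$ equals $\mathcal G$ if $\mathcal G'\cap\Omega\subset\mathcal G$ for some nonempty open $\Omega\subset L$.*

For special $L$, let $\pi\colon L\to L'$ be the very special isogeny to the simply connected group of the dual type [CGP15, §7.1]. It is bijective on $\bar k$-points and exchanges long and short roots. It sends $x_a(t)$ to $x_{a'}(\pm t)$ for long $a$ and to $x_{a'}(\pm t^p)$ for short $a$. Its composition with the very special isogeny $\pi'$ of $L'$ is the Frobenius.

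Thus $\pi$ identifies $\mathcal G$ with a mixed group for $L'$ with parameters $(\Lambda_<^p,\Lambda_>)$. This reduces kind (b) to (a), kind (e) to (d), and kind (c) in type $B_n$ to kind (c) in type $C_n$. For kind (c), applying $(*)$ to the open cell gives
$$\mathcal G=\{g\in L(K)\mid\pi(g)\in L'(F)\}.\tag{4.1.2.1}$$

**Theorem 4.1.3.** *Every mixed group $\mathcal G$ of kind (b), (c), (d), or (e) has $H^1(\Gamma,\mathcal G)=\{*\}$.*

By §1.1.3 and the reductions above, it suffices to prove Propositions 4.2.1, 4.2.2, and 4.3.1.

### 4.2. The symplectic cases

Here $p=2$ and $L=\mathrm{Sp}(V)$, where $V$ carries the quadratic form $Q=\sum_{i=1}^nx_iy_i$ with polar form $\beta$. For kind (d), we use a pseudo-quadratic form in the sense of [Tit74, §8.2], taken modulo the larger subgroup $\Lambda$.

**Proposition 4.2.1.** *Theorem 4.1.3 holds for kind (d).*

*Proof.* Fix a $2$-basis of $K_0$. All $K^2$-hyperplanes of $K$ are homothetic, so after conjugating by a diagonal similitude we may assume that $\Lambda=\{f_{00}=0\}$. Set $\phi(w):=Q(w)_{00}$ for $w\in V_K$.

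We claim that $\mathcal G$ is the stabilizer of $\phi$ in $L(K)$. The Siegel Levi subgroup $\mathrm{GL}_n(K)$ lies in $\mathcal G$ and preserves $\phi$. For a symmetric matrix $S$, the element $u_+(S)\colon(x,y)\mapsto(x+Sy,y)$ adds $\sum_i(S_{ii})_{00}\,y_i^2$ to $\phi$, and likewise for $u_-(S)$ with the $x_i$. Hence $u_-(S')\,m\,u_+(S)$ preserves $\phi$ if and only if the diagonal entries of $S$ and $S'$ lie in $\Lambda$. The claim follows from $(*)$.

Write $\sigma=\mathrm{int}(n_\sigma)\circ\sigma_0$ with $n_\sigma$ a monomial similitude over $K$. Its multiplier agrees with $\lambda_{\sigma,a}$ up to squares for long $a$, so it preserves $\Lambda$. The elements of $K$ that preserve $\Lambda$ form a field whose degree over $K^2$ divides both $3$ and $4$. Thus the multiplier is a square and we may scale $n_\sigma$ into $L(K)$. This scaling is unique, so $(n_\sigma)$ is a cocycle. It defines a semilinear action on $V_K$ compatible with $\beta$ and $\phi$. In particular, $H$ is the symplectic group of $V_0:=V_K^\Gamma$.

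A cocycle in $\mathcal G$ therefore has the form $g^{-1}\sigma(g)$ with $g\in L(K)$, and $\phi\circ g^{-1}$ is $\Gamma$-equivariant. The difference $\phi\circ g^{-1}-\phi$ is the square of a linear form, so it equals $\beta(-,v)^2$ with $v\in V_0$. The transvection $\tau_c(w):=w+c\beta(w,v)v$ satisfies
$$\phi\circ\tau_c-\phi=(c_{00}+c^2\phi(v))\,\beta(-,v)^2.$$
The equation $c_{00}+c^2\phi(v)=1$ has a solution $c\in K_0$. This is clear if $\phi(v)=0$. Otherwise, the substitution $c=f/\phi(v)$ turns it into $\wp(f)=\phi(v)$, and (1.4.2) applies. Now $\tau_c$ is $\Gamma$-fixed and $\tau_cg\in\mathcal G$, so the cocycle is trivial. ∎

**Proposition 4.2.2.** *Theorem 4.1.3 holds for kind (c) in type $C_n$.*

*Proof.* Set $E:=K^2$, and write $F=E\oplus E\epsilon$ and $K_0=F_0(\theta)$. We have $L'=\mathrm{Spin}(W)$, where $W=V\perp\langle z\rangle$ and $Q(z)=1$. The vector $z$ is central in the Clifford algebra, and $\pi'$ is the action on $W/\langle z\rangle=V$. For a vector $e$ with $Q(e)=0$, the element $\pi'(1+tze)$ is the transvection $w\mapsto w+t^2\beta(w,e)e$. Moreover, $\pi(L(K))=\pi'^{-1}(L(E))$.

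The action on $L'$ comes from a semilinear action on $W_F$ that fixes $z$ and is given by monomial matrices on $V_F$. The constants for the long roots of $L'$ lie in $E$, so the nonzero entries of each such matrix lie in one coset of $E^\times$. Hence $\Gamma$ permutes those subspaces of $V_F$ that are defined over $E$.

Let $\partial:=d/d\theta$ act on $K$ and coefficientwise on the Clifford algebra. It commutes with $\Gamma$, and $\partial^2=0$. For $g\in L(K)$, set
$$A(g):=\partial(\pi(g))\,\pi(g)^{-1}.$$
This is a crossed homomorphism for the conjugation action. It vanishes on short root elements. A long root element maps under $\pi$ to $1+tze$ for a basis vector $e$, and there $A$ takes the value $\partial(t)ze$. Consequently, $A(g)=zv$ with $v\in W_K$. From $\partial^2=0$ we get $\partial A(g)=A(g)^2$, that is, $\partial v=Q(v)z$. The $V$-component of $v$ thus lies in $V_F$, and we write it as $v_1+\epsilon v_2$ with $v_1,v_2\in V_E$.

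The function $\delta(g):=\beta(v_1,v_2)$ is regular on $\mathrm{Res}_{K/E}(L_K)$. It is nonzero: for a standard hyperbolic pair $e,e'$ and $\pi(g)=(1+\epsilon\theta ze)(1+\theta ze')$, we find $v_1=e'+\epsilon^2\theta^2e$ and $v_2=e$.

By §1.1.3, a cocycle in $\mathcal G$ has the form $g^{-1}\sigma(g)$ with $g\in H(K)$, and we may multiply $g$ on the left by any element of $H(K_0)$. The group $\mathrm{Res}_{K_0/E_0}(H)$ is perfect, hence unirational [CGP15, Proposition A.2.11], so its rational points are dense. We may therefore assume that $\delta(g)\ne0$.

By (4.1.2.1), the element $A:=A(g)$ is $\Gamma$-fixed. The nondegenerate plane $P:=Fv_1+Fv_2$ is the smallest subspace defined over $E$ that contains $v_1+\epsilon v_2$, so it is $\Gamma$-stable. The even Clifford algebra of $P\perp\langle z\rangle$ descends to a quaternion $F_0$-algebra $B$, and $A\in B_{K_0}$ has reduced trace $0$.

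The operator $\nabla(m):=\partial m+Am$ on $B_{K_0}$ has square $0$, and $m=\nabla(\theta m)+\theta\nabla(m)$. Its kernel thus spans $B_{K_0}$ over $K_0$, so it contains a unit $y$. Since $\partial y=Ay$ and $A$ has trace $0$, we have $\mathrm{Nrd}(y)\in F_0^\times$. By §1.1.3 for $\mathrm{SL}_1(B)$, the reduced norm of $B$ is surjective. Multiplying $y$ on the right by an element of $B^\times$, we arrange that $\mathrm{Nrd}(y)=1$.

Since $E$ is separably closed, $P$ has a hyperbolic basis $e,e'$ in $V_E$. The group $\mathrm{SL}_1(B)(K)\cong\mathrm{SL}_2(K)$ is generated by the $1+tze$ and the $1+tze'$, which $\pi'$ maps into $L(E)$. Hence $y=\pi(h)$ for a $\Gamma$-fixed $h\in L(K)$. As $\partial$ kills $y^{-1}\pi(g)$, we get $h^{-1}g\in\mathcal G$ from (4.1.2.1). The cocycle is trivial. ∎

### 4.3. The exceptional cases

**Proposition 4.3.1.** *Theorem 4.1.3 holds for kind (c) in types $F_4$ and $G_2$.*

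*Proof.* The group $L$ is its own automorphism group, so $\sigma=\mathrm{int}(n_\sigma)\circ\sigma_0$ for a cocycle $(n_\sigma)$. Since $\lambda_{\sigma,a}\in F_a^\times$, this cocycle lies in $\mathcal G$ by (4.1.2.1). By twisting, we may assume that the action is $\sigma_0$.

Let $M\subset L$ be the standard subgroup containing $T$ that is $\mathrm{Spin}_9$ in type $F_4$ and $\mathrm{SL}_3$ in type $G_2$. Its roots include all the long roots, and all the simple roots except for one short root $a$. Set $\mathcal M:=\mathcal G\cap M(K)$.

The product of $M$ with the remaining root groups, which are short, maps to $L$ by a map that is étale at the identity. Since $K$ is separably closed, $M(K)\mathcal G$ contains the $K$-points of a nonempty open subset. By the density of $\mathcal G$, we get $L(K)=M(K)\mathcal G$. As $H^1(K_0,L)=\{*\}$, every class in $H^1(\Gamma,\mathcal G)$ comes from $H^1(\Gamma,\mathcal M)$.

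Let $\mathcal M^+$ be generated by the $x_b(\Lambda_b)$ for the roots $b$ of $M$. It contains $M(F)$ and is normalized by $a^\vee(K^\times)$. By (4.1.2.1) and the density argument of $(*)$ for the open cell of $M$, we have $\mathcal M=\mathcal M^+a^\vee(K^\times)$. Thus $\mathcal M/\mathcal M^+$ is a quotient of $K^\times/F^\times$.

Write $K_0=F_0(\theta)$. By the Jacobson–Cartier criterion for logarithmic derivatives, $x\mapsto\theta x^{-1}dx/d\theta$ identifies $K^\times/F^\times$ with
$$\textstyle\{f=\sum_{i<p}f_i\theta^i\mid f_i\in F,\ f^p=f_0\}.$$
The quotient of this group by the image $\mathbb F_p$ of $\langle\theta\rangle$ is the vector space $K/F$, which has no higher cohomology. Since $\mathrm{cd}_p(\Gamma)\le1$, the map $1\mapsto a^\vee(\theta)$ therefore induces a surjection
$$H^1(\Gamma,\mathbb Z/p)\twoheadrightarrow H^1(\Gamma,\mathcal M/\mathcal M^+).\tag{4.3.1.1}$$

Let $w\in M(\mathbb F_p)$ be the lift of the Weyl element $-1$ in type $F_4$, and a cyclic permutation matrix in type $G_2$. Then $w^p=1$, and $1+w+\dots+w^{p-1}$ kills the cocharacters of $T$. Hence $\gamma:=a^\vee(\theta)w$ is a $\Gamma$-fixed element of $\mathcal M$ with $\gamma^p=1$. By (4.3.1.1), each class in $H^1(\Gamma,\mathcal M)$ agrees modulo $\mathcal M^+$ with a cocycle $\gamma^\chi$, where $\chi\colon\Gamma\to\mathbb Z/p$.

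The twist of $\mathcal M^+$ by $\gamma^\chi$ is a mixed group of kind (c) and type $B_4$, or of kind (a) and type $A_2$. It has trivial $H^1$ by Proposition 4.2.2 or by §1.1.3, so our class is that of $\gamma^\chi$. Finally, $\gamma$ lies in the mixed subgroup of $\mathcal G$ with parameters $(K^p,K)$. This subgroup is of kind (b) and has trivial $H^1$. Thus $\gamma^\chi$ is trivial in $H^1(\Gamma,\mathcal G)$. ∎

### 4.4. Conjecture II for perfect groups

*Proof of Theorem 1.1.1.* Passing to the quotient by a split unipotent normal subgroup does not change $H^1$ [GM13, Lemme 7.3]. We may therefore assume that the unipotent $k$-radical of $G$ is wound. In characteristic $0$, the group $G$ is then semisimple and §1.1.3 applies.

In characteristic $p$, Lemma 3.1.1 and Theorem 3.2.2 give $H^1(k,G)\cong H^1(\Gamma,\mathcal G)$. By Lemma 3.1.4, $\mathcal G$ is the direct product of its intersections with the simple factors of $\overline G$, and $\Gamma$ permutes these. By Shapiro's lemma and Lemma 3.1.3, $H^1(\Gamma,\mathcal G)$ is a product of cohomology sets of mixed groups over finite separable extensions of $k$. Those of kinds (b)–(e) are trivial by Theorem 4.1.3. Those of kind (a) have the form $H^1(K_0,H)$ with $K_0/k$ finite. By §1.1.3, these are trivial unless $H$ is of one of the four listed types. ∎

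Corollary 1.1.2 follows, since the classes of fields in (b) and (c) are stable under finite extensions. We end with the consequence for groups that need not be simply connected. By [CP16, Theorem 5.1.3], every perfect $k$-group $G$ has a canonical central extension $1\to\mu\to\widetilde G\to G\to1$ with $\widetilde G$ perfect and simply connected.

**Corollary 4.4.1.** *For a perfect group $G$ over a field $k$ of dimension $\le2$, in each of the cases (a)–(c) of Corollary 1.1.2, the connecting map $H^1(k,G)\to H^2_{\mathrm{fppf}}(k,\mu)$ is injective.*

*Proof.* Each nonempty fiber is the image of the $H^1$ of an inner form of $\widetilde G$, and Corollary 1.1.2 applies to that form. ∎
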